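# Rely-guarantee reasoning with arbitrary interference: exact rules without provisos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayes generalised rely and guarantee conditions from relations to processes and proved a parallel-introduction law for them. His laws for refining the resulting threads need provisos. He asked which processes satisfy the provisos, and what laws can be used in their place. We answer both questions in the Aczel trace model. We strengthen his parallel, sequential and loop laws to sound and complete rules that need none of the provisos. We classify the processes satisfying the provisos: the ω-regular interference processes among them are exactly Jones's relations with strong-fairness conditions. We also give necessary and sufficient conditions for two distributive equalities for which Hayes and Meinicke gave sufficient conditions in 2024 and 2026.

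## 1. Known results and new results

Commands are sets of traces. We write $c\supseteq d$ for the refinement $c\sqsubseteq d$, and $\cup$ for nondeterministic choice. Weak conjunction is $\Cap$ and the rely quotient is $/\!/$. Definitions are in Section 2.

### Known results

The main theorem of Hayes [1] is the parallel-introduction law

$$c\Cap d\ \supseteq\ (j\Cap(c/\!/i))\parallel(i\Cap(d/\!/j)).\tag{1}$$

Its most general form in [1] is

$$(j_1\parallel j_2)\Cap((c^1\Cap c^2)/\!/i)\ \supseteq\ \big(j_1\Cap(c^1/\!/(i\parallel j_2))\big)\parallel\big(j_2\Cap(c^2/\!/(i\parallel j_1))\big).\tag{2}$$

The threads are then refined by distribution laws, including

$$(c;d)/\!/i\supseteq(c/\!/i);(d/\!/i),\qquad (c^\circ;d)/\!/i\supseteq(c/\!/i)^\circ;(d/\!/i).\tag{3}$$

The distribution laws have the following provisos.

- For $i$ as a guarantee: **(H1)** $i\supseteq i\parallel i$; **(H2)** $i\supseteq i;i$; **(H3)** $i\supseteq\mathsf{nil}$.
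- For $i$ as a rely: **(H4)** $i\subseteq i\parallel i$; **(H5)** $(x;y)\parallel i\subseteq(x\parallel i);(y\parallel i)$ for all $x,y$.

In (1), each of $i$ and $j$ plays both roles. Hayes checks the provisos for Jones's relational conditions. He asks "what other processes satisfy the provisos required for the distribution properties to hold, or what other distribution properties can be used in their place".

The strongest later results I know concern a *pseudo-atomic* command $\mathsf x$, which takes one step and then terminates or aborts. Let $\otimes$ be either $\parallel$ or $\Cap$. Meinicke and Hayes [3] prove that every *pseudo-atomic fixed point* $d=\mathsf{nil}\cup\mathsf x;d$ satisfies

$$(x;y)\otimes d=(x\otimes d);(y\otimes d)\quad\text{for all }x,y.\tag{4}$$

Hayes and Meinicke [5] prove that if $d=\mathsf x^\circ$ and $\mathsf x\parallel\mathsf x=\mathsf x$, then

$$d\Cap(x\parallel y)=(d\Cap x)\parallel(d\Cap y)\quad\text{for all }x,y.\tag{5}$$

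Both are sufficient conditions. In both, the steps a process allows do not depend on the history.

### New results

- **Theorem A** replaces (2) and (3) by "if and only if" rules. They cover any set of threads and history-dependent interference, including liveness assumptions, and need none of (H1)–(H5). The corresponding rules of [1] are incomplete.
- **Theorem B** determines all valid laws that expand $(x;y)\otimes i$ as a choice of terms $(x\otimes a);(y\otimes b)$, and when finitely many terms suffice. It yields the converse of the theorem of [3].
- **Theorem C** classifies the processes satisfying (H1)–(H5).
- **Theorem D** characterises all $d$ satisfying (5). They form a strictly larger class than the iterations $\mathsf x^\circ$ above.

### Scope

The cited laws are derived from axioms, whereas our theorems concern the trace model. Completeness is semantic: inclusions between specifications occur as side conditions.

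One correction to [1] is needed. Its arXiv text has both $\top\parallel c=\top$ and $c\Cap\bot=\bot$, where $\top$ is magic and $\bot$ is abort. With its exchange axiom, these collapse the algebra:

$$\top=(\bot\parallel\top)\Cap(\top\parallel\bot)\sqsubseteq(\bot\Cap\top)\parallel(\top\Cap\bot)=\bot\parallel\bot\sqsubseteq\bot\parallel\mathsf{skip}=\bot.$$

The mechanisation [2] and the later papers [3–5] take $\bot\parallel c=\bot$ instead, and we follow them. Our model is the one described in [4]. It omits the environment-abort step of [1, 6].

## 2. The model

Fix a nonempty set $\Sigma$ of states. A *step* is a triple $(\sigma,\ell,\sigma')$ with label $\ell=\pi$ (program) or $\ell=\epsilon$ (environment). A *run* is an initial state followed by a finite or infinite sequence of consecutive steps. An *empty run* has no steps and is written as its state $\sigma$.

A *trace* is a run, or $u\checkmark$ (terminated), or $u\dagger$ (aborted), where $u$ is a finite run. A trace not ending in $\checkmark$ is *unterminated*. If a trace $t$ starts where the finite run $u$ ends, then $ut$ is their concatenation and $u$ is a *prefix* of $ut$.

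A *pre-command* is a prefix-closed set $X$ of traces containing every empty run. Its closure is
$$\operatorname{cl}X=X\cup\{ut:u\dagger\in X\}.$$
A *command* is a pre-command equal to its closure. We say that $u$ *aborts in* $c$ if $u\dagger\in c$. A trace of $c$ is *live* if none of its prefixes aborts in $c$. A command is *proper* if no empty run aborts in it.

We use these constants.

- $\bot$ is the set of all traces, and $\top$ is the set of empty runs.
- $\mathsf{nil}=\top\cup\{\sigma\checkmark:\sigma\in\Sigma\}$.
- $\mathsf{chaos}$ is the set of traces not ending in $\dagger$. A command is *non-aborting* if it is contained in $\mathsf{chaos}$.
- $\mathsf{skip}$ is the set of traces of $\mathsf{chaos}$ with no program step.
- $\langle r\rangle^\circledcirc$ is the set of traces of $\mathsf{chaos}$ whose program steps all satisfy the relation $r$. Those with finitely many program steps form $\langle r\rangle^\circledast$.

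### Operations

We first define *raw* operations on pre-commands. The operation on commands is the closure of the raw result.

**Products.** A nonempty family of traces is $\otimes$-*compatible* if its members have the same state sequence, all or none of them end in $\checkmark$, and:

- for $\parallel$, at most one member has label $\pi$ at each position;
- for $\Cap$, all members have the same labels.

Their product has that state sequence, with label $\pi$ exactly where some member has $\pi$. It ends in $\checkmark$ if all members do, and in $\dagger$ if some member does. The raw product of pre-commands is the set of products of compatible traces, one from each.

**Sequence.** The raw $X;Y$ consists of the unterminated traces of $X$ and all $ut$ with $u\checkmark\in X$ and $t\in Y$.

**Loops.** Let $C,C'$ be matrices and $\mathbf d$ a vector of pre-commands, indexed by a nonempty set $Q$. Consider indices $p=p_0,p_1,\dots$ and runs $u_k$ with
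$$u_k\checkmark\in C_{p_{k-1}p_k}\cup C'_{p_{k-1}p_k}.$$
The raw $\operatorname{Loop}(C,C',\mathbf d)_p$ consists of:

- the traces $u_1\cdots u_nt$ with $n\ge0$, where $t\in d_{p_n}$ or $t$ is an unterminated trace of an entry in row $p_n$ of $C$ or $C'$;
- the infinite runs $u_1u_2\cdots$ with $u_k\checkmark\in C'_{p_{k-1}p_k}$ for infinitely many $k$.

In the $1\times1$ case, write $\operatorname{loop}(x,y)=\operatorname{Loop}(x,x,y)$.

**Lemma 1.** Applying any of these operations to the closures of some pre-commands gives the closure of the raw result on those pre-commands.

*Proof.* One inclusion is monotonicity. For the other, let $t$ be assembled from pieces in the closures, with some piece outside its pre-command. That piece has a prefix $v$ with $v\dagger$ in its pre-command.

For a product, choose the shortest such $v$ over all pieces and truncate every piece to that length. By minimality, the truncations lie in their pre-commands. Use $v\dagger$ in place of the chosen piece.

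For a sequence or loop, replace the first offending piece by $v\dagger$ and drop the later pieces.

In each case we obtain a raw trace $w\dagger$ with $w$ a prefix of $t$. ∎

Closure also commutes with nonempty unions. So an inclusion between terms holds for commands whenever it holds for the raw operations. This gives the following standard facts directly.

- The products are associative and commutative, and distribute over nonempty unions.
- The units of $\parallel$ and $\Cap$ are $\mathsf{skip}$ and $\mathsf{chaos}$, and $\Cap$ is idempotent.
- If $F$ is parallel composition, sequence or $\operatorname{loop}$, then

$$\mathop{\Cap}_kF\big((x_{km})_m\big)\supseteq F\Big(\big(\mathop{\Cap}_kx_{km}\big)_m\Big),\qquad (x;y)\otimes(a;b)\supseteq(x\otimes a);(y\otimes b).\tag{6}$$

In (6), the pieces of a raw trace on the right regroup to give the same trace on the left.

**Relation to iteration.** Hayes's $x^\circ;y$ is the largest command $z$ with $z=y\cup x;z$. Call $x$ *guarded* if $\sigma\checkmark\in x$ implies $\sigma\dagger\in x$. For guarded $x$ we have $x^\circ;y=\operatorname{loop}(x,y)$.

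Indeed, $\operatorname{loop}(x,y)$ is a solution by Lemma 1. Suppose a solution $z$ has a trace $t\notin\operatorname{loop}(x,y)$. Then $t=u_1t_1$ with $u_1\checkmark\in x$ and $t_1\in z\setminus\operatorname{loop}(x,y)$, and guardedness makes $u_1$ nonempty. Repeating gives $t=u_1u_2\cdots\in\operatorname{loop}(x,y)$, a contradiction.

Every iteration has this form. Put $\tilde x=\operatorname{cl}(x\cup\{\sigma\dagger:\sigma\checkmark\in x\})$, which is guarded. Then $z=\operatorname{loop}(\tilde x,y)$ contains the added aborts, so $x;z=\tilde x;z$. Thus $z$ solves the equation for $x$, and monotonicity gives $z=x^\circ;y$.

**Quotient.** Let $c/\!/i$ be the union of $\top$ and all commands $x$ with $x\parallel i\subseteq c$. For proper $i$ we have $\top\parallel i=\top$, and hence

$$x\subseteq c/\!/i\iff x\parallel i\subseteq c.\tag{7}$$

Properness cannot be dropped from (1). If $i$ or $j$ is improper, then so is the right side, and (1) fails for $c=d=\top$.

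## 3. Exact rules

### Interference as an automaton

An *automaton* has a nonempty, possibly infinite, set $Q$ of *phases*. Its transitions are labelled by steps and lead from a phase to a phase or to $\dagger$. Some transitions are *accepting*, and some pairs in $Q\times\Sigma$ are *final*. A path *reads* a run if its labels are the steps of that run. The empty path reads every empty run.

For $p\in Q$, the pre-command $I_p$ consists of:

- $u$, if a finite path from $p$ reads $u$;
- $u\dagger$, if such a path ends in $\dagger$;
- $u\checkmark$, if such a path ends in a phase $q$ with $(q,\operatorname{last}u)$ final;
- the infinite runs read by paths from $p$ with infinitely many accepting transitions.

The pre-commands $I_{pq}$ and $I'_{pq}$ have the same unterminated traces as $I_p$. We put $u\checkmark$ in $I_{pq}$ if a path from $p$ to $q$ reads $u$. We put it in $I'_{pq}$ if some such path contains an accepting transition. Write $i_p,i_{pq},i'_{pq}$ for the closures. They are all proper.

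Every family of proper commands occurs among the $i_p$ of some automaton. Give each command $i$ a phase $p$, with $(p,\sigma)$ final when $\sigma\checkmark\in i$. For each trace of $i$ with at least one step, attach to $p$ a private chain of accepting transitions that reads it and ends accordingly. Any smaller automaton for the same commands works equally well below.

The next lemma uses the matrix view of automata, as in Conway [7].

**Lemma 2.** For $\otimes\in\{\parallel,\Cap\}$ and all commands $x,y$,
$$(x;y)\otimes i_p=\bigcup_q(x\otimes i_{pq});(y\otimes i_q),$$
$$\operatorname{loop}(x,y)\otimes i_p=\operatorname{Loop}\big((x\otimes i_{qq'})_{q,q'},\ (x\otimes i'_{qq'})_{q,q'},\ (y\otimes i_q)_q\big)_p.$$

*Proof.* By Lemma 1 we may compute raw results using $I_p,I_{pq},I'_{pq}$ and close at the end.

A raw trace on the left is $t\otimes t'$. Here $t$ is assembled from pieces $u_k\checkmark\in x$ and, if there are finitely many of these, a last piece. The trace $t'$ is witnessed by a path from $p$. Cut this path where each $u_k$ ends, and let $v_k$ be the corresponding part of $t'$.

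Suppose some cut point is $\dagger$, and let the first one be the $k$th. Then $(u_1\otimes v_1)\cdots(u_k\otimes v_k)\dagger$ belongs to the right side. By closure, so does $t\otimes t'$.

Otherwise the cut points are phases $p_k$. The $k$th segment witnesses $v_k\checkmark\in I_{p_{k-1}p_k}$. It also witnesses $v_k\checkmark\in I'_{p_{k-1}p_k}$ if it contains an accepting transition. If there are infinitely many pieces, this happens infinitely often. If there are $n$ pieces $u_k$, the rest of the path witnesses a trace of $I_{p_n}$, which lies in every $I_{p_nq}$ if it is unterminated. Multiplying piece by piece puts $t\otimes t'$ in the right side.

Conversely, take a raw trace on the right. Concatenate its pieces from $x$ and $y$, and concatenate their witnessing paths. An infinite path so obtained has infinitely many accepting transitions, either in its last segment or because $I'$ is used infinitely often. This exhibits the trace on the left. ∎

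### The main theorem

A *specification* is a command $g\Cap s$, where $g$ is non-aborting and
$$s=\bigcap_{p\in Q}c_p/\!/i_p$$
for some automaton and commands $c_p$. This includes $g\Cap(c/\!/i)$ for every proper $i$: take $c_p=\bot$ at all other phases.

Put $\hat g=g\Cap(s\cup\mathsf{chaos})$. This is the guarantee $g$, released once $s$ aborts. Note that $\hat g\supseteq g$.

Given commands $j_m$, a *decomposition* of $s$ for a constructor $F$ is a family $(s_m)$ obtained as follows.

**(P)** $F$ is parallel composition over any index set with at least two elements. Choose commands $c^m_p$ with $c_p\supseteq\mathop{\Cap}_mc^m_p$ for all $p$. Let $j_{-m}$ be the parallel composition of the $j_l$ with $l\ne m$, and put
$$s_m=\bigcap_pc^m_p/\!/(i_p\parallel j_{-m}).$$

**(S)** $F$ is sequence. Choose $C,\mathbf d$ with $c_p\supseteq\bigcup_qC_{pq};d_q$ for all $p$, and put
$$s_1=\bigcap_{p,q}C_{pq}/\!/i_{pq},\qquad s_2=\bigcap_qd_q/\!/i_q.$$

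**(L)** $F$ is $\operatorname{loop}$. Choose $C,C',\mathbf d$ with $c_p\supseteq\operatorname{Loop}(C,C',\mathbf d)_p$ for all $p$, and put
$$s_1=\bigcap_{p,q}\big((C_{pq}/\!/i_{pq})\cap(C'_{pq}/\!/i'_{pq})\big),\qquad s_2=\bigcap_qd_q/\!/i_q.$$

**Theorem A.** For each of these constructors $F$, each specification $g\Cap s$ and all commands $x_m$, the following are equivalent.

1. $g\Cap s\supseteq F((x_m))$.
2. There are non-aborting commands $j_m$ and a decomposition $(s_m)$ such that $\hat g\supseteq F((j_m))$ and $j_m\Cap s_m\supseteq x_m$ for every $m$.

*Proof that 2 implies 1.* Put $X_m=j_m\Cap s_m$. Let $Y_m=X_m$ in case (P), and $Y_m=s_m$ otherwise. We first show that $s\supseteq F((Y_m))$. By (7), it suffices to show $c_p\supseteq F((Y_m))\parallel i_p$ for each $p$.

In case (P), (7) and (6) give
$$c_p\supseteq\mathop{\Cap}_mc^m_p\supseteq\mathop{\Cap}_m(i_p\parallel s_m\parallel j_{-m})\supseteq i_p\parallel F((X_m)).$$
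For the last step, view the operands as an array with one row for each $m$. One column consists of copies of $i_p$. The column of thread $m$ consists of $s_m$ and copies of $j_m$, so its weak conjunction is $X_m$.

In case (S), Lemma 2 and (7) give
$$(s_1;s_2)\parallel i_p=\bigcup_q(s_1\parallel i_{pq});(s_2\parallel i_q)\subseteq\bigcup_qC_{pq};d_q\subseteq c_p.$$

In case (L), they give in the same way
$$\operatorname{loop}(s_1,s_2)\parallel i_p\subseteq\operatorname{Loop}(C,C',\mathbf d)_p\subseteq c_p.$$

Now $s\Cap(s\cup\mathsf{chaos})=s\cup s=s$, so $g\Cap s=\hat g\Cap s$. By (6),
$$g\Cap s\supseteq F((j_m))\Cap F((Y_m))\supseteq F((j_m\Cap Y_m))=F((X_m))\supseteq F((x_m)).$$

*Proof that 1 implies 2.* As is usual in completeness proofs for compositional rules (see [10]), we take the witnesses from the components.

Put $j_m=x_m\cap\mathsf{chaos}$. Then $j_m\Cap x_m\supseteq x_m$, because $u\dagger$ is the product of $u$ and $u\dagger$. Also
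$$\hat g\supseteq g\Cap s\supseteq F((x_m))\supseteq F((j_m)).$$
It remains to find a decomposition with $s_m\supseteq x_m$.

Since $g\subseteq\mathsf{chaos}$, we have $s\supseteq g\Cap s\supseteq F((x_m))$. Thus $c_p\supseteq F((x_m))\parallel i_p$ for every $p$.

In case (P), take $c^m_p=c_p$. Then $x_m\parallel i_p\parallel j_{-m}\subseteq c_p$, so $x_m\subseteq s_m$ by (7).

In cases (S) and (L), take
$$C_{pq}=x_1\parallel i_{pq},\qquad C'_{pq}=x_1\parallel i'_{pq},\qquad d_q=x_2\parallel i_q.$$
Lemma 2 gives the condition on $c_p$, and (7) gives $x_m\subseteq s_m$. ∎

Each $j_m\Cap s_m$ is again a specification, since all its divisors are proper. A choice refines a specification exactly when each alternative does. So the rules apply recursively to programs built by choice, sequence, loops and nested parallel composition. They reduce every valid refinement to refinements by the program's leaves and inclusions between specifications, without adding variables to the program.

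### The improvement is strict

**Parallel.** Law (2) corresponds to the binary case of (P), with the stronger premise $g\supseteq j_1\parallel j_2$ in place of $\hat g\supseteq j_1\parallel j_2$. With that premise the equivalence fails.

Take $i=\mathsf{skip}$. Let $c$ behave as $\mathsf{chaos}$, except that it aborts after its first environment step. Let $g$ consist of the traces of $\mathsf{chaos}$ in which no program step comes after an environment step. Then
$$g\Cap(c/\!/i)=c\supseteq\mathsf{chaos}\parallel\mathsf{chaos}.$$

Suppose a decomposition has $X_m=j_m\Cap s_m\supseteq\mathsf{chaos}$ for $m=1,2$. As shown above, $c\supseteq X_1\parallel X_2$. If one $X_m$ aborted at $u$, we could pair $u\dagger$ with the oppositely labelled run of the other. Then $c$ would abort without an environment step. So neither $X_m$ aborts, and $j_m\supseteq X_m\supseteq\mathsf{chaos}$. Hence $g\not\supseteq j_1\parallel j_2$.

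**Loops.** The loop law in (3) is incomplete even for a relational rely. Let $i=\langle\Sigma^2\rangle^\circledast$, and let $x$ take one environment step and terminate. Then $x^\circ=\mathsf{skip}\subseteq i/\!/i$. Informally, a loop that repeats only when interfered with terminates under finite interference.

To obtain this from (3), we would need $i\supseteq c^\circ;d$ and $c\supseteq x\parallel i$. The second inclusion lets $c$ take one program step and terminate. So $c^\circ;d$ has a run with infinitely many program steps, contradicting the first. By Theorem A, rule (L) does prove the refinement.

## 4. All sequential expansion laws

For a finite run $u$, write $u^{-1}i=\{t:ut\in i\}$. Write $i|_\sigma$ for the set of traces of $i$ starting at $\sigma$.

**Theorem B.** Let $\otimes\in\{\parallel,\Cap\}$. Let $i$ be a command and $(a_k,b_k)$ a nonempty family of pairs of commands. Put
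$$E(x,y)=\bigcup_k(x\otimes a_k);(y\otimes b_k).$$

1. $(x;y)\otimes i\supseteq E(x,y)$ for all $x,y$ if and only if $i\supseteq a_k;b_k$ for every $k$.
2. $(x;y)\otimes i\subseteq E(x,y)$ for all $x,y$ if and only if both of the following hold.
   - (α) Every unterminated trace of $i$ lies in some $a_k$.
   - (β) Whenever $ut\in i$, some $k$ has either $u\dagger\in a_k$, or both $u\checkmark\in a_k$ and $t\in b_k$.
3. Let $i$ be proper. Let $N$ be the supremum over $\sigma$ of the number of sets $u^{-1}i$, where $u$ is a live run ending at $\sigma$. A finite family giving equality for all $x,y$ exists if and only if $N$ is finite. Its least size then lies between $\log_2N$ and $N$.

*Proof.* Let $\mathbf 1$ be the unit of $\otimes$.

*Part 1.* Sufficiency is (6). For necessity, take $x=y=\mathbf 1$.

*Part 2, sufficiency.* By Lemma 1, it suffices to consider $w\otimes z$ with $w$ a raw trace of $x;y$ and $z\in i$. If $w$ is an unterminated trace of $x$, use (α).

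Otherwise $w=vw'$ with $v\checkmark\in x$ and $w'\in y$. Split $z=ut$ at the same position and apply (β). In its first alternative, $(v\otimes u)\dagger\in x\otimes a_k$. In its second, $(v\otimes u)\checkmark\in x\otimes a_k$ and $w'\otimes t\in y\otimes b_k$. Either way, $w\otimes z\in E(x,y)$.

*Part 2, necessity.* For (α), let $x$ consist of the unterminated traces of $\mathbf 1$. The left side contains every unterminated trace of $i$. The $k$th term on the right is contained in $a_k$.

For (β), let $ut\in i$, where $u$ has $n$ steps and aborts in no $a_k$. Let $x$ consist of the runs of $\mathbf 1$ with at most $n$ steps and the terminated traces of $\mathbf 1$ with exactly $n$ steps. The raw product $x\otimes a_k$ contains only traces of $a_k$ with at most $n$ steps, and its terminated traces have exactly $n$ steps. So, for any command $z$ and any trace $t'$ that is not an empty run,
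$$ut'\in(x\otimes a_k);z\implies u\checkmark\in a_k\ \text{ and }\ t'\in z.$$

If $t$ is not an empty run, take $y=\mathbf 1$ and $t'=t$. If $t$ is an empty run $\sigma$, take $y=\bot$ and $t'=\sigma\dagger$; here $t\in b_k$ holds automatically. In both cases $ut'\in(x;y)\otimes i$, and (β) follows.

*Part 3.* Suppose a family of size $n$ gives equality. By Part 1, a live run $u$ of $i$ aborts in no $a_k$. Parts 1 and 2 then give
$$u^{-1}i=\bigcup\{\,b_k|_{\operatorname{last}u}:u\checkmark\in a_k\,\}.$$
Hence $N\le2^n$.

Conversely, at each state, number the sets $u^{-1}i$ for live $u$ by integers $k\le N$. Let $b_k$ be the union of $\top$ and the sets numbered $k$. Let $a_k$ be the closure of the unterminated traces of $i$ together with all $u\checkmark$ such that $u$ is live and $u^{-1}i$ has number $k$. Then (α) and (β) hold by construction, and $a_k;b_k\subseteq i$ by Lemma 1. ∎

For proper $i,a_k,b_k$, the inclusion in Part 2 is equivalent to the quotient law
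$$\Big(\bigcup_kc_k;d_k\Big)/\!/i\ \supseteq\ \Big(\bigcap_kc_k/\!/a_k\Big);\Big(\bigcap_kd_k/\!/b_k\Big)\quad\text{for all }c_k,d_k.$$
One direction follows from (7). For the other, take $c_k=x\parallel a_k$ and $d_k=y\parallel b_k$. In particular, (H5) is necessary for the sequential law in (3).

**Example.** A motivating process of [1] is $i=a;\langle r\rangle;a$. Here $a=\langle\mathrm{id}\rangle^\circledast$, and $\langle r\rangle$ takes one program step in $r$ amid any environment steps. This process violates (H5), by Corollary 3 below, since it cannot terminate immediately. Nevertheless,
$$(x;y)\otimes i=(x\otimes a);(y\otimes i)\ \cup\ (x\otimes i);(y\otimes a).$$
Part 1 applies because $a;a=a$. Condition (α) is trivial. For (β), use the pair $(i,a)$ if the distinguished step lies in $u$, and $(a,i)$ otherwise.

To state the converse of [3], let $S$ and $B$ be disjoint sets of steps. Let $W$ be a set of infinite runs over $S$ such that $ew\in W\iff w\in W$ for every infinite run $ew$ over $S$ with first step $e$. Define $P(S,B,W)$ as the closure of
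$$\{u,\ u\checkmark\}\ \cup\ \{ue,\ ue\dagger\}\ \cup\ W,$$
where $u$ ranges over the finite runs over $S$ and $e$ ranges over $B$.

**Corollary 3.**

1. (H5) holds if and only if every live finite run $u$ of $i$ has $u\checkmark\in i$ and $u^{-1}i\subseteq i$.
2. Equation (4) holds for $d=i$ if and only if every live finite run $u$ has $u\checkmark\in i$ and $u^{-1}i=i|_{\operatorname{last}u}$.
3. For proper $i$, the following are equivalent: (4) holds; $i$ has the form $P(S,B,W)$; $i$ is a pseudo-atomic fixed point.

*Proof.* Parts 1 and 2 are Theorem B for the single pair $(i,i)$.

For Part 3, assume (4). Let $S$ be the live one-step runs, $B$ the aborting one-step runs, and $W$ the live infinite runs. Empty runs are live because $i$ is proper. By Part 2, for live $u$, the trace $ut$ is live exactly when $t$ is, and $ue$ aborts exactly when $e$ does. This gives the condition on $W$ and, by induction on length, $i=P(S,B,W)$.

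Next, $P(S,B,W)$ solves $d=\mathsf{nil}\cup\mathsf x;d$, where $\mathsf x$ terminates after a step of $S$ and aborts after a step of $B$.

Finally, a pseudo-atomic fixed point $d$ contains $\mathsf{nil}$ and has $e^{-1}d=d|_{\operatorname{last}e}$ for each live one-step run $e$. Induction gives the criterion of Part 2. ∎

## 5. The processes that satisfy the provisos

Give a step rank $2$ if it is in $S$, rank $1$ if it is in $B$, and rank $0$ otherwise.

Call $i$ an *interference process* if $\mathsf{skip}\subseteq i\subseteq\mathsf{chaos}$. Call it *ω-regular* if there are a surjection $h:\Sigma^2\to A$ onto a finite alphabet and an ω-regular language $L\subseteq A^\omega$ with the following property. A run with infinitely many program steps lies in $i$ exactly when the $h$-images of its program steps spell a word of $L$.

**Theorem C.**

1. A proper command $i$ satisfies (H1)–(H5) if and only if $i=P(S,B,W)$, where $W$ equals the set $W\parallel W$ of products of its compatible pairs, and
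$$\operatorname{rank}(\sigma,\pi,\sigma')\le\operatorname{rank}(\sigma,\epsilon,\sigma')\quad\text{for all }\sigma,\sigma'.\tag{8}$$
2. Every interference process satisfying (H1)–(H5) has $\langle r\rangle^\circledast\subseteq i\subseteq\langle r\rangle^\circledcirc$ for some relation $r$.
3. The ω-regular interference processes satisfying (H1)–(H5) are exactly those obtained by restricting some $\langle r\rangle^\circledcirc$ by finitely many strong-fairness (Streett) conditions:

   *if infinitely many program steps satisfy $r_k$, then infinitely many program steps satisfy $r'_k$.*

Thus, on finite traces, the provisos admit no interference process beyond Jones's relations. Condition (8) is the one-step criterion for $\mathsf x\parallel\mathsf x=\mathsf x$ found in [5].

Part 3 needs a lemma on infinite words. A word is a *shuffle* of $w_1$ and $w_2$ if its positions split into two infinite sets that spell $w_1$ and $w_2$. A language $L$ is *prefix-independent* if $aw\in L\iff w\in L$ for each letter $a$. Shuffle-closed conditions are called convex by Kopczyński [8]. Let $\inf(w)$ be the set of letters occurring infinitely often in $w$.

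**Lemma 4.** An ω-regular, prefix-independent, shuffle-closed language $L\subseteq A^\omega$ is defined by finitely many conditions of the form "if $\inf(w)$ meets $U$, then it meets $V$".

*Proof.* We first show that membership depends only on $\inf(w)$. Fix a nonempty $\Gamma\subseteq A$ and a complete deterministic Muller automaton for $L$. Restrict its graph to the letters of $\Gamma$. Choose a bottom strongly connected component $D$, reached from the initial state by a word $v\in\Gamma^*$.

There is a word $z\in\Gamma^+$ that visits all of $D$ when read from any state of $D$. To build it, consider the starting states in turn, and append a tour of $D$ from the state reached so far.

Call $w\in\Gamma^\omega$ *rich* if it contains $z$ as a factor infinitely often. For rich $w$, the automaton reading $vw$ visits exactly the states of $D$ infinitely often. By prefix-independence, either all rich words lie in $L$ or none does.

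Suppose $w\in L$ and $\inf(w)=\Gamma$. After deleting a prefix, $w\in\Gamma^\omega$. Shuffle $|z|$ copies of $w$ in rounds. In each round, first advance the $k$th copy until its next letter is the $k$th letter of $z$, for every $k$. Then output these next letters in order. Every copy advances in every round, and the result is rich. It is an iterated binary shuffle, so it lies in $L$. Hence all rich words lie in $L$.

Now let $w'$ be any word with $\inf(w')=\Gamma$. Again we may assume $w'\in\Gamma^\omega$. Cut it into finite blocks, each containing $z$ as a subsequence. In odd blocks, give that subsequence to $w_1$ and the remaining letters to $w_2$. In even blocks, do the reverse. Both $w_1$ and $w_2$ are rich, so $w'\in L$.

Thus $L$ is determined by $\mathcal F=\{\inf(w):w\in L\}\cup\{\emptyset\}$. Shuffling shows that $\mathcal F$ is closed under union.

The last step is due to Zielonka [9]. For each $X\subseteq A$ outside $\mathcal F$, let $X^-$ be the largest member of $\mathcal F$ contained in $X$. Impose the condition with $U=X\setminus X^-$ and $V=A\setminus X$. Every member of $\mathcal F$ satisfies it, and $X$ does not. ∎

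*Proof of Theorem C.*

*Part 1.* By Theorem B, (H2) and (H5) together are equivalent to (4). By Corollary 3 this means $i=P(S,B,W)$, which implies (H3). The remaining provisos say $i\parallel i=i$.

In $i\parallel i$, the one-step run $(\sigma,\pi,\sigma')$ is live, aborting or absent according as the minimum of the two ranks in (8) is $2$, $1$ or $0$. So (8) is necessary.

Assume (8). Then the rank of a product of two steps is the minimum of their ranks. So a product of two finite traces from the defining set of $P(S,B,W)$ is again in that set. Conversely, each finite trace in that set is the product of itself and its all-$\epsilon$ copy, with any $\dagger$ removed from the copy. By (8), the copy is also in the set.

Lemma 1 now shows that $i\parallel i$ is the closure of the same finite traces together with $W\parallel W$. Comparing live infinite runs, $i\parallel i=i$ holds exactly when $W\parallel W=W$.

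*Part 2.* Here $B=\emptyset$, and $S$ contains every environment step. Let $r$ be the relation formed by the program steps of $S$. The set $W$ contains the infinite runs of $\mathsf{skip}$ and is closed under prepending steps of $S$. So it contains every infinite run over $S$ with finitely many program steps. This gives both inclusions.

*Part 3.* Suppose $i$ satisfies the provisos, and take $r$ from Part 2. Any sequence of state pairs is the sequence of program steps of some run, since environment steps can join consecutive pairs. Therefore $L\subseteq h(r)^\omega$. Realising words by pairs from $r$, the condition $ew\in W\iff w\in W$ shows that $L$ is prefix-independent over $h(r)$.

Given a shuffle of $w_1,w_2\in L$, realise it by a run. Dividing its program steps expresses this run as the parallel product of runs spelling $w_1$ and $w_2$. Both lie in $i$, so (H1) puts the shuffle in $L$.

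Now apply Lemma 4 over $h(r)$ and take preimages under $h$. Traces with finitely many program steps satisfy the resulting conditions vacuously, and Part 2 accounts for them.

Conversely, a process of the stated form is an ω-regular interference process. It has the form $P(S,\emptyset,W)$ and satisfies (8). The program steps of a product are the disjoint union of those of its factors, so $W\parallel W\subseteq W$. Multiplying each run by its all-$\epsilon$ copy gives $W\subseteq W\parallel W$. Part 1 applies. ∎

## 6. Exact distribution over parallel composition

Let $\operatorname{Live}(d)$ be the set of live traces of $d$. Let $\operatorname{Reach}(d)$ be the set of finite runs of $d$ with no strictly shorter prefix that aborts in $d$.

Call a set $T\subseteq\mathsf{chaos}$ *ideal* if, for all $\parallel$-compatible $t_1,t_2\in\mathsf{chaos}$,
$$t_1\parallel t_2\in T\iff t_1\in T\text{ and }t_2\in T.$$
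Equivalently, fix a state sequence and an ending, and identify a trace with its set of program positions. The sets belonging to $T$ must then be closed under subsets and binary unions.

**Theorem D.** A command $d$ satisfies (5) if and only if $\operatorname{Live}(d)$ and $\operatorname{Reach}(d)$ are ideal.

*Proof. Sufficiency.* The command $d$ is the closure of the pre-command
$$D=\operatorname{Live}(d)\cup\operatorname{Reach}(d)\cup\{u\dagger:u\in\operatorname{Reach}(d)\setminus\operatorname{Live}(d)\}.$$
Let $D[u]$ be the set of its traces with underlying run $u$.

For compatible runs $u,v$, the set $D[u\parallel v]$ consists exactly of the products of traces from $D[u]$ and $D[v]$. For unmarked finite traces, this holds because $\operatorname{Reach}(d)$ is ideal. For terminated and infinite traces, it holds because $\operatorname{Live}(d)$ is ideal. Finally, $(u\parallel v)\dagger\in D$ exactly when both $u$ and $v$ lie in $\operatorname{Reach}(d)$ and at least one is not live.

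By Lemma 1 we may compute both sides of (5) raw, using $D$. Let $t_1\in x$ and $t_2\in y$ be compatible, with runs $u$ and $v$. They contribute to the left side the traces $\delta\Cap(t_1\parallel t_2)$ with $\delta\in D[u\parallel v]$. They contribute to the right side the traces
$$(\delta_1\Cap t_1)\parallel(\delta_2\Cap t_2)=(\delta_1\parallel\delta_2)\Cap(t_1\parallel t_2),\qquad\delta_1\in D[u],\ \delta_2\in D[v].$$
These are the same traces.

*Necessity.* Let $t_1,t_2\in\mathsf{chaos}$ be compatible, with product $t$. Let $x$ and $y$ be the least commands containing $t_1$ and $t_2$ respectively. Let $E$ and $E'$ be the raw left and right sides of (5). Then:

- $t\in E$ exactly when $t\in d$. A prefix $w$ of $t$ has $w\dagger\in E$ exactly when $w\dagger\in d$.
- $t\in E'$ exactly when $t_1,t_2\in d$. In that case, a prefix $w$ of $t$ has $w\dagger\in E'$ exactly when the corresponding prefix of $t_1$ or of $t_2$ aborts in $d$.

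For any pre-command $X$, a trace is live in $\operatorname{cl}X$ exactly when it lies in $X$ and has no prefix $w$ with $w\dagger\in X$. The same holds for $\operatorname{Reach}$, using strictly shorter prefixes. So $\operatorname{cl}E=\operatorname{cl}E'$ gives both required equivalences. ∎

For example, let $H$ be any set of finite state sequences. Let $d$ be the non-aborting guarantee that allows a program step exactly when the state history up to and including that step lies in $H$. For each state sequence, the permitted sets of program positions are all subsets of one fixed set. So $d$ satisfies (5), although in general it is not even a pseudo-atomic fixed point. The same holds if $d$ is further restricted to finitely many program steps.
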